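\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{hypotheses}[equation]{Hypotheses}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\XX}{\mathcal{X}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Ph}{\widehat{P}}
\newcommand{\ph}{\widehat{\pi}}
\newcommand{\SMK}{\mathcal{S}_{\mathrm{MK}}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\title[The limit of lazy random walks]{The limit of lazy random walks on a graph:\\ a proof by cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of L\'eonard's theorem on a discrete metric graph: the solutions of the Schr\"odinger problems of slowed down random walks converge to a mixture of geodesic bridges along an optimal transport plan. The proof rests on the fact that two plans with the same marginals on a countable set differ by a sum of finite cycles. It needs no $\Gamma$-convergence, no topology on the path space and no existence theory for Schr\"odinger's problem.
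\\
It yields convergence in total variation. It also covers the case, which the variational arguments miss, where every optimal plan has infinite entropy.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

McCann's displacement interpolations \cite{McC97} carry one probability measure onto another along geodesics. On a graph, where mass can only jump, L\'eonard \cite{Leo13} obtained a substitute by a limiting procedure. Slow down a random walk by dividing the rate of each jump $x\to y$ by $k^{d(x,y)}$. Among the path measures with given initial and final laws, let $\Ph^k$ have the least entropy relative to the slowed walk. The main theorem of \cite{Leo13} says that $\Ph^k$ converges as $k\to\infty$. The limiting walk draws its endpoints from a particular optimal plan for the cost $d$ and joins them by a random geodesic. This limit underlies Samson's work on the entropic curvature of graphs \cite{Sam22}.

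We prove this theorem by elementary means. Apart from the usual formula for the law of a jump process, the tools are dominated convergence, Jensen's inequality and diagonal extraction.

\subsection*{Notation}
For a measure $Q$ on paths $(X_t)_{0\le t\le1}$, we write $Q_t$ for the law of $X_t$, $Q_{01}$ for that of $(X_0,X_1)$, and $Q^{xy}$ for the bridge $Q(\cdot\mid X_0=x,X_1=y)$. The total variation norm is $\|\cdot\|$. Measures on a countable set are identified with functions, and $\br{u,\nu}:=\sum_e u(e)\nu(e)$.

The entropy of a probability measure $p$ relative to a positive measure $r$ is $H(p|r):=\int\log(dp/dr)\,dp$, with the value $+\infty$ if $p\not\ll r$. If $p\ll r$, it is \emph{defined} when the negative part of the integrand is integrable. Thus its values lie in $(-\infty,\infty]$.

\subsection*{Comparing plans along cycles}
The endpoint law of $\Ph^k$ has the form $\ph^k=f_k(x)g_k(y)k^{-d}w_k$, where $w_k$ has a positive pointwise limit. An alternating sum along a cycle $\sigma$ removes the unknown factors $f_k$ and $g_k$, and leaves
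\[
\br{\log(\ph^k/w_k),\sigma}=-\br{d,\sigma}\log k .
\]
Both sides are finite sums, so we can let $k\to\infty$ without any estimate. Since any two plans differ by a sum of cycles, this one identity shows that the limit points of $(\ph^k)$ are optimal, that there is only one of them, and that it minimizes the entropy among optimal plans.

\subsection*{A correction to the statement}
In \cite{Leo13} the limit is also described as the \emph{unique} solution of an auxiliary entropy problem on the set of optimal plans. The proof tacitly assumes that this problem has a finite value. On an infinite graph the hypotheses do not ensure this, and we give an example where the uniqueness assertion is false. We prove that assertion whenever the value is finite. All the other assertions, convergence included, are proved without this restriction. In every case, the limit is the only optimal plan whose entropy cannot be lowered by a finite modification that keeps it optimal.

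\subsection*{Earlier approaches to the zero temperature limit}

\subsubsection*{$\Gamma$-convergence}
The proof in \cite{Leo13} works on the Skorokhod space. It establishes equi-coercivity, builds recovery sequences and carries out a $\Gamma$-asymptotic expansion. The existence and Markov property of $\Ph^k$ are imported from \cite{Leo14}, and convergence in total variation takes a further argument. From that proof we keep the formula for $dR^k/dR$ and the reduction to endpoint laws. For the graph distance and constant rates, Samson \cite{Sam22} computes the time marginals of the limiting bridges from the series expansion of the semigroup.

\subsubsection*{Comparison of values}
On a finite set, entropic plans converge to the optimal plan of least entropy, as shown by Cominetti and San Mart\'in \cite{CSM94}. A short comparison of values extends this to general spaces, see Nutz \cite[Thm.\,5.5]{Nut22}. This is the simplest earlier argument we know for the selection of the limit. It starts from the existence theory for entropy minimizers, and it needs an optimal plan of finite entropy, so it does not give the convergence under the hypotheses of \cite{Leo13}. When no such plan exists, convergence is delicate: it holds for the Euclidean distance under regularity assumptions \cite{NZ26}, and it can fail for a Lipschitz cost on a Cantor set \cite{Gwo26}.

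\subsubsection*{Cyclical invariance}
The closest work is that of Bernton, Ghosal and Nutz \cite{BGN22}. They describe entropic plans by an identity along cycles and deduce that limit points are optimal. The first step of our Proposition \ref{res-limit} is a discrete form of their Proposition 3.2. In \cite{GNB22} they construct such plans without assuming finite entropy, and our Lemma \ref{res-product} is a discrete counterpart. On the real line, Ley \cite{Ley25} identifies the limit by showing that it retains a multiplicative structure.

\subsubsection*{Flows}
Lemma \ref{res-cycles} is a case of the cycle decomposition of summable divergence-free flows, see Bertini, Faggionato and Gabrielli \cite[Lemma 4.1]{BFG15}. The identity in Lemma \ref{res-pyth} is Csisz\'ar's Pythagorean identity \cite{Csi75}. We prove both. Our contribution is to use this decomposition together with cyclical invariance to obtain the whole theorem.

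\subsection*{Outline of the paper}
The results are stated in Section \ref{sec-main}. Section \ref{sec-cycles} contains two lemmas about cycles. The Schr\"odinger problems are solved in Section \ref{sec-Sch}, and Section \ref{sec-limit} passes to the limit, which completes the proof of the theorem. Section \ref{sec-infinite} gives the counterexample and the characterization by finite modifications. Two short appendices recall standard facts about random walks and entropy.

\section{Main results about the slowing down limit}\label{sec-main}

\subsection*{The hypotheses}
Let $(\XX,\sim)$ be a graph with a countable vertex set and a distance $d$. The space $\Omega$ consists of the right-continuous paths $[0,1]\to\XX$ with finitely many jumps, all made along edges at times in $(0,1)$. The length of a path is $\ell:=\sum_{0<t<1}d(X_{t^-},X_t)$. We fix two probability measures $\mu_0,\mu_1$ on $\XX$. A \emph{plan} is a probability measure on $\XX^2$ with these marginals, and $\Pi$ is the set of plans. The hypotheses are those of \cite[\S2]{Leo13}.

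\begin{hypotheses}\label{hyp}\
\begin{enumerate}
\item[($\sim$)] The graph is connected and locally finite, and has no loops.
\item[($d$)] For $x\ne y$, $d(x,y)$ is at least $1$ and is the infimum of the lengths of the paths from $x$ to $y$.
\item[($R$)] $R$ is the Markov measure on $\Omega$ with initial measure $m$ and jump rates $J_{t,x}(y)$. Here $0<m_x<\infty$ for all $x$, the rate $J_{t,x}(y)$ is positive exactly when $x\sim y$, and $\bar J:=\sup_{t,x}J_{t,x}(\XX)<\infty$.
\item[($R^k$)] $R^k$ is the Markov measure with initial measure $m$ and jump rates $k^{-d(x,y)}J_{t,x}(y)$.
\item[($\mu$)] Some $\pi^o\in\Pi$ satisfies $H(\pi^o|R_{01})<\infty$ and $\sum_{x,y}\pi^o(x,y)E_{R^{xy}}(\ell)<\infty$.
\end{enumerate}
\end{hypotheses}

The problems below presuppose that their objective functions are defined. As in \cite{Leo13}, it is therefore understood that $H(\pi|R_{01})$ is defined for all $\pi\in\Pi$. This is automatic when $H(\mu_0|m)$ is defined, for instance when $m(\XX)<\infty$. It implies that the other entropies below are defined as well, see Appendix \ref{sec-ent}.

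\subsection*{The six minimization problems}
Let $\Gamma:=\{\ell=d(X_0,X_1)\}$ be the set of geodesics, and put
\[
U:=\int_0^1J_{t,X_t}(\XX)\,dt,\qquad G:=\1_\Gamma\,e^{U}R .
\]
In what follows, $P$ ranges over the probability measures on $\Omega$. The transport problems are
\begin{align}
\br{d,\pi}&\to\min;\qquad \pi\in\Pi,\tag{MK}\label{MK}\\
E_P(\ell)&\to\min;\qquad P_{01}\in\Pi.\tag{MK$_{\mathrm{dyn}}$}\label{MKdyn}
\end{align}
The solutions of \eqref{MK} are called \emph{optimal plans} and form the set $\SMK$. For $k\ge2$, the Schr\"odinger problems are
\begin{align}
H(\pi|R^k_{01})/\log k&\to\min;\qquad \pi\in\Pi,\tag{S$^k$}\label{Sk}\\
H(P|R^k)/\log k&\to\min;\qquad P_{01}\in\Pi.\tag{S$^k_{\mathrm{dyn}}$}\label{Skdyn}
\end{align}
The auxiliary problems are
\begin{align}
H(\pi|G_{01})&\to\min;\qquad \pi\in\SMK,\tag{$\widetilde{\mathrm S}$}\label{St}\\
H(P|G)&\to\min;\qquad P_{01}\in\SMK.\tag{$\widetilde{\mathrm S}_{\mathrm{dyn}}$}\label{Stdyn}
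\end{align}

\subsection*{The results}

\begin{theorem}\label{res-main}
Under Hypotheses \ref{hyp}, the following statements hold.
\begin{enumerate}
\item For each $k\ge2$, \eqref{Sk} has a unique solution $\ph^k$ and \eqref{Skdyn} has a unique solution $\Ph^k$. The measure $\Ph^k$ is Markov and $\Ph^k_{01}=\ph^k$.
\item $\ph^k$ converges in total variation to a plan $\ph$, which solves \eqref{MK} and \eqref{St}.
\item $\Ph^k$ converges in total variation to a Markov measure $\Ph$, which solves \eqref{MKdyn} and \eqref{Stdyn}.
\item $\Ph=\sum_{x,y}\ph(x,y)\,G^{xy}$.
\item \eqref{St} and \eqref{Stdyn} have the same value. If it is finite, then $\ph$ and $\Ph$ are their only solutions.
\end{enumerate}
\end{theorem}

Statement (1) is proved in Section \ref{sec-Sch} and the others in Section \ref{sec-limit}.

The first theorem of \cite[\S2]{Leo13} has narrow convergence in (2) and (3), which is weaker. It asserts the uniqueness in (5) with no condition on the value. When the value is infinite, every admissible measure is a minimizer, and the next result shows that this does occur.

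\begin{proposition}\label{res-example}
There are data satisfying Hypotheses \ref{hyp} for which $\SMK$ is infinite and $H(\pi|G_{01})=\infty$ for all $\pi\in\SMK$. For these data, \eqref{St} and \eqref{Stdyn} have infinitely many solutions.
\end{proposition}

A form of uniqueness holds in all cases. If two plans $\pi'$ and $\pi$ differ at finitely many points, their difference of entropy makes sense as the finite sum
\[
\Delta(\pi',\pi):=\sum_{\XX^2}\Big(\pi'\log\frac{\pi'}{G_{01}}-\pi\log\frac{\pi}{G_{01}}\Big).
\]

\begin{proposition}\label{res-local}
Under Hypotheses \ref{hyp}, $\ph$ is the only $\pi\in\SMK$ such that $\Delta(\pi',\pi)\ge0$ for every $\pi'\in\SMK$ that differs from $\pi$ at finitely many points.
\end{proposition}

Both propositions are proved in Section \ref{sec-infinite}. The proof of the theorem does not use them.

\section{Two plans differ by a sum of cycles}\label{sec-cycles}

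Put $A:=\supp\mu_0$, $B:=\supp\mu_1$ and $E:=A\times B$. We view plans as matrices indexed by $E$. Since $\pi(x,y)\le\min(\mu_0(x),\mu_1(y))$, dominated convergence shows that a pointwise limit of plans is a plan. So $\Pi$ is compact for pointwise convergence. On $\Pi$ this is also convergence in total variation, because $\|\pi-\pi_n\|=2\sum(\pi-\pi_n)^+$.

A \emph{cycle} is a matrix
\[
\sigma=\sum_{i=1}^n\big(\delta_{(x_i,y_i)}-\delta_{(x_{i+1},y_i)}\big),
\]
where $n\ge2$, the points $x_1,\dots,x_n\in A$ are distinct, the points $y_1,\dots,y_n\in B$ are distinct, and $x_{n+1}:=x_1$. Its row and column sums vanish, and $-\sigma$ is also a cycle. We say that $\sigma$ \emph{fits} a matrix $\nu$ if $\nu>0$ where $\sigma=1$ and $\nu<0$ where $\sigma=-1$.

\begin{lemma}\label{res-cycles}
For any $\pi,\rho\in\Pi$, there are at most countably many numbers $\epsilon_j>0$ and cycles $\sigma_j$ fitting $\pi-\rho$ such that $\pi-\rho=\sum_j\epsilon_j\sigma_j$.
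\end{lemma}

\begin{proof}
We first show that some cycle fits any summable matrix $\nu\ne0$ with zero row and column sums. On the disjoint union of $A$ and $B$, draw an arrow $x\to y$ if $\nu(x,y)>0$ and an arrow $y\to x$ if $\nu(x,y)<0$. Let this arrow carry the flow $|\nu(x,y)|$. At each vertex, the inflow equals the outflow. Choose an arrow $u\to v$, and let $S$ consist of $v$ and the vertices that can be reached from $v$. No flow leaves $S$. The total flow is finite, so adding the balance equations over $S$ shows that no flow enters $S$. Hence $u\in S$. The arrow $u\to v$, followed by a shortest path from $v$ to $u$, gives the required cycle.

Now enumerate the cycles that fit $\nu_0:=\pi-\rho$ as $\sigma_1,\sigma_2,\dots$, and set
\[
\epsilon_j:=\min_{\supp\sigma_j}|\nu_{j-1}|,\qquad \nu_j:=\nu_{j-1}-\epsilon_j\sigma_j .
\]
Each entry of $\nu_j$ moves toward $0$ without crossing it. By dominated convergence, the limit $\nu_\infty$ (the last $\nu_j$ if the list is finite) is summable and has zero row and column sums. A cycle that fits $\nu_\infty$ would be one of the $\sigma_j$. But $\nu_j$, and hence $\nu_\infty$, vanishes somewhere on $\supp\sigma_j$. Therefore $\nu_\infty=0$. Discard the terms with $\epsilon_j=0$.
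\end{proof}

We call any such sum a \emph{decomposition} of $\pi-\rho$. No cancellation occurs in it. Thus $(u\,(\pi-\rho))^\pm=\sum_j\epsilon_j(u\,\sigma_j)^\pm$ for any real function $u$ on $\{\pi\ne\rho\}$. Summing over this set gives
\begin{equation}\label{eq-sum}
\br{u,\pi-\rho}=\sum_j\epsilon_j\br{u,\sigma_j}\in[-\infty,\infty)
\quad\text{if $(u\,(\pi-\rho))^+$ is summable.}
\end{equation}

\begin{lemma}\label{res-pyth}
Let $w:E\to(0,\infty)$ and $\pi,\rho\in\Pi$ be such that $H(\pi|w)$ is finite and $H(\rho|w)$ is defined. Suppose that every cycle $\sigma_j$ in a decomposition of $\pi-\rho$ satisfies
\begin{equation}\label{eq-balance}
\rho>0\text{ on }\supp\sigma_j\qquad\text{and}\qquad\br{\log(\rho/w),\sigma_j}=0.
\end{equation}
Then $H(\pi|w)=H(\rho|w)+H(\pi|\rho)$. In particular, $H(\rho|w)<H(\pi|w)$ unless $\pi=\rho$.
\end{lemma}

\begin{proof}
Every point where $\pi\ne\rho$ lies on some $\sigma_j$, so $\pi$ vanishes where $\rho$ does. On $\{\rho>0\}$,
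\begin{equation}\label{eq-three}
(\pi-\rho)\log\frac\rho w=\pi\log\frac\pi w-\rho\log\frac\rho w-\pi\log\frac\pi\rho .
\end{equation}
Each term on the right, taken with its sign, has a summable positive part. For the first two this is assumed, and the third is at most $\rho$. So \eqref{eq-sum} applies, and the left side sums to $0$.
\end{proof}

\section{The Schr\"odinger problem at a fixed speed}\label{sec-Sch}

\subsection*{Plans of product form}

\begin{lemma}\label{res-product}
For any $w:E\to(0,\infty)$, there are positive functions $f$ on $A$ and $g$ on $B$ such that $f(x)g(y)w(x,y)$ is a plan.
\end{lemma}

\begin{proof}
Let $F_n$ be finite sets increasing to $E$. Let $\rho_n$ minimize the continuous function $\pi\mapsto\sum_{F_n}\pi\log(\pi/w)$ on the compact set $\Pi$. We claim that $h=\rho_n/w$ satisfies
\begin{equation}\label{eq-minor}
h(x,y)\,h(x',y')=h(x,y')\,h(x',y)
\end{equation}
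whenever the four points belong to $F_n$. If not, we may assume by symmetry that the right side is the larger. Move a small mass from $(x,y')$ to $(x,y)$, and the same mass from $(x',y)$ to $(x',y')$. The result is still a plan. The right derivative of the objective along this move is
\[
\log\frac{h(x,y)\,h(x',y')}{h(x,y')\,h(x',y)}\in[-\infty,0),
\]
which contradicts minimality.

If $\rho$ is a limit point of $(\rho_n)$, then $h=\rho/w$ satisfies \eqref{eq-minor} everywhere. Fixing $(x',y')$ with $h(x',y')>0$, we get $h(x,y)=f(x)g(y)$. The factors are positive because every row and column of $\rho$ has positive mass.
\end{proof}

\subsection*{Proof of Theorem \ref{res-main}-(1)}
By Appendix \ref{sec-RW}, $R^k_{01}$ is positive and finite on $\XX^2$. Lemma \ref{res-product} provides a plan
\begin{equation}\label{eq-fg}
\ph^k(x,y):=f_k(x)\,g_k(y)\,R^k_{01}(x,y),
\end{equation}
where $f_k$ and $g_k$ are extended by $0$ outside $A$ and $B$. Since cycles have zero row and column sums, every cycle satisfies \eqref{eq-balance} with $\rho=\ph^k$ and $w=R^k_{01}$.

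By \eqref{eq-density} and Jensen's inequality,
\[
R^k_{01}(x,y)\ge R_{01}(x,y)\,E_{R^{xy}}(k^{-\ell})\ge R_{01}(x,y)\,k^{-E_{R^{xy}}(\ell)} .
\]
Hypothesis ($\mu$) then gives $H(\pi^o|R^k_{01})<\infty$. So \eqref{Sk} has a finite value, and Lemma \ref{res-pyth} shows that $\ph^k$ is its only solution. By the chain rule \eqref{eq-chain}, the only solution of \eqref{Skdyn} is
\[
\Ph^k:=\sum_{x,y}\ph^k(x,y)\,R^{k,xy}=f_k(X_0)\,g_k(X_1)\,R^k .
\]
Let $a$ and $b$ be events depending on the path on $[0,t]$ and on $[t,1]$ respectively. Write $R^k_{t,z}$ for the law of the slowed walk started from $z$ at time $t$. Then
\[
\Ph^k(a,b,X_t=z)=\int f_k(X_0)\1_{a\cap\{X_t=z\}}\,dR^k\ \int g_k(X_1)\1_b\,dR^k_{t,z}.
\]
The right side is a function of $a$ times a function of $b$. Hence the past and the future are independent given $X_t=z$, and $\Ph^k$ is Markov. \hfill$\square$

\section{The slowed down solutions converge}\label{sec-limit}

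\subsection*{Convergence of the bridges}

\begin{lemma}\label{res-bridges}
Put $w_k:=k^{d}R^k_{01}$. For all $x,y\in\XX$, we have $w_k(x,y)\to G_{01}(x,y)\in(0,\infty)$ and $\|R^{k,xy}-G^{xy}\|\to0$.
\end{lemma}

\begin{proof}
The event $\{X_0=x,X_1=y\}$ has finite $R$-measure, and $\ell\ge d(x,y)$ on it. By \eqref{eq-density}, the density of $k^{d(x,y)}R^k$ with respect to $R$ on this event is $k^{d(x,y)-\ell}e^{U_k}$. It is bounded by $e^{\bar J}$ and tends to $\1_\Gamma e^U$. So the restriction of $k^{d(x,y)}R^k$ to this event converges in total variation to that of $G$. The total mass of the limit is positive by Appendix \ref{sec-RW}, and we may normalize.
\end{proof}

\subsection*{Convergence of the plans}
By \eqref{eq-fg}, $\ph^k=f_k(x)g_k(y)k^{-d}w_k$. Hence, for every cycle $\sigma$,
\begin{equation}\label{eq-key}
\br{\log(\ph^k/w_k),\sigma}=-\br{d,\sigma}\log k .
\end{equation}
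The value of \eqref{MK} is finite by Hypothesis ($\mu$), since $d(x,y)\le E_{R^{xy}}(\ell)$.

\begin{proposition}\label{res-limit}
The sequence $(\ph^k)$ converges to an optimal plan $\ph$. For any $\pi\in\SMK$, every cycle $\sigma_j$ in a decomposition of $\pi-\ph$ satisfies $\br{d,\sigma_j}=0$, as well as \eqref{eq-balance} with $\rho=\ph$ and $w=G_{01}$.
\end{proposition}

\begin{proof}
Let $\rho\in\Pi$ be the limit of a subsequence of $(\ph^k)$. Take a plan $\pi$ of finite cost and a decomposition $\pi-\rho=\sum_j\epsilon_j\sigma_j$. Where $\sigma_j=-1$, we have $\rho>\pi\ge0$. So, along the subsequence, the left side of \eqref{eq-key} for $\sigma=\sigma_j$ converges to
\[
L_j:=\br{\log(\rho/G_{01}),\sigma_j}\in[-\infty,\infty).
\]

\smallskip\noindent$\bullet$ \emph{The plan $\rho$ is optimal.}
Since $L_j<\infty$, \eqref{eq-key} forces $\br{d,\sigma_j}\ge0$. By \eqref{eq-sum},
\[
\br{d,\pi}-\br{d,\rho}=\sum_j\epsilon_j\br{d,\sigma_j}\ge0 .
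\]

\smallskip\noindent$\bullet$ \emph{The cycles are balanced.}
If $\pi$ is optimal too, the last display shows that $\br{d,\sigma_j}=0$ for all $j$. Then \eqref{eq-key} gives $L_j=0$. In particular $\rho>0$ on $\supp\sigma_j$, so \eqref{eq-balance} holds with $w=G_{01}$.

\smallskip\noindent$\bullet$ \emph{There is only one limit point.}
Suppose that $\pi\ne\rho$ is another one. Both plans are optimal. Apply the previous step to $\pi-\rho=\sum_j\epsilon_j\sigma_j$ and to $\rho-\pi=\sum_j\epsilon_j(-\sigma_j)$. Both plans are then positive on $\supp\sigma_1$, and
\[
\br{\log(\pi/G_{01}),\sigma_1}=0=\br{\log(\rho/G_{01}),\sigma_1}.
\]
Thus $\br{\log(\pi/\rho),\sigma_1}=0$. But $\sigma_1$ fits $\pi-\rho$, so every term of this sum over $\supp\sigma_1$ is positive, a contradiction. As $\Pi$ is compact, the whole sequence converges.
\end{proof}

\subsection*{Proof of Theorem \ref{res-main}-(2) to (5)}
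By Proposition \ref{res-limit}, $\|\ph^k-\ph\|\to0$ and $\ph$ solves \eqref{MK}. By the same proposition and Lemma \ref{res-pyth},
\[
H(\pi|G_{01})=H(\ph|G_{01})+H(\pi|\ph)
\]
for every $\pi\in\SMK$ with $H(\pi|G_{01})<\infty$. Hence $\ph$ solves \eqref{St}, and it is the only solution if the value is finite.

Define $\Ph$ by the formula in (4). By the chain rule \eqref{eq-chain}, $\Ph$ solves \eqref{Stdyn}, the two auxiliary problems have the same value, and $\Ph$ is the only solution if this value is finite. Since $\Ph(\Gamma)=1$, any $P$ with $P_{01}\in\Pi$ satisfies
\[
E_{\Ph}(\ell)=\br{d,\ph}\le\br{d,P_{01}}\le E_P(\ell).
\]
So $\Ph$ solves \eqref{MKdyn}. Lemma \ref{res-bridges} and dominated convergence give
\[
\|\Ph^k-\Ph\|\le\|\ph^k-\ph\|+\sum_{x,y}\ph(x,y)\,\|R^{k,xy}-G^{xy}\|\longrightarrow0 .
\]
Finally, with $a$ and $b$ as in Section \ref{sec-Sch}, the Markov property of $P$ reads
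\[
P(a,b,X_t=z)\,P(X_t=z)=P(a,X_t=z)\,P(b,X_t=z).
\]
This identity passes from $\Ph^k$ to $\Ph$. \hfill$\square$

\begin{remark}
Proposition \ref{res-limit} uses only \eqref{eq-key}, the pointwise convergence of $w_k$ to a positive limit, and the existence of a plan of finite cost. It therefore holds for any cost $E\to[0,\infty)$ with finite optimal value. In particular, for such costs the non-convergence found in \cite{Gwo26} cannot occur with purely atomic marginals.
\end{remark}

\section{The auxiliary problems may have an infinite value}\label{sec-infinite}

\subsection*{Proof of Proposition \ref{res-example}}
For each $n\ge1$, take a block of five vertices $a_n,a_n',b_n,b_n',c_n$. Join $c_n$ to $c_{n+1}$ and to the four other vertices of its block, by edges of rate $1$. Join each of $a_n,a'_n$ to each of $b_n,b'_n$ by a \emph{slow} edge of rate $e^{-2^n}$. All rates are symmetric and constant in time, so $\bar J=6$. Let $d$ be the graph distance and $m$ the counting measure, and put
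\[
\mu_0:=\sum_n2^{-n-1}(\delta_{a_n}+\delta_{a_n'}),\qquad
\mu_1:=\sum_n2^{-n-1}(\delta_{b_n}+\delta_{b_n'}).
\]
Note that $H(\mu_0|m)$ is finite. The two supports are disjoint, and the only edges between them are the slow ones. So the optimal plans are the plans carried by slow edges, and there are infinitely many. Any such plan $\pi$ puts mass $2^{-n}$ on the four slow edges of block $n$. Hence $\sum\pi|\log\pi|\le\sum_n2^{-n}\log2^{n+2}<\infty$.

Let $(x,y)$ be a slow edge of block $n$. By \eqref{eq-law}, the detour through $c_n$ gives $R_{01}(x,y)\ge e^{-6}/2$. The walk makes at most $6$ jumps on average, so $E_{R^{xy}}(\ell)\le12e^6$. Thus Hypothesis ($\mu$) holds with $\pi^o=\pi$.

On the other hand, a geodesic from $x$ to $y$ makes a single jump, so \eqref{eq-law} gives $G_{01}(x,y)=e^{-2^n}$. Therefore
\[
H(\pi|G_{01})=\sum\pi\log\pi+\sum_n2^{-n}\,2^n=\infty .
\]
By \eqref{eq-chain}, $H(P|G)=\infty$ whenever $P_{01}\in\SMK$. \hfill$\square$

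\subsection*{Proof of Proposition \ref{res-local}}
Let $\pi'\in\SMK$ differ from $\ph$ at finitely many points. Sum \eqref{eq-three} over these points, with $(\pi,\rho,w)=(\pi',\ph,G_{01})$. By Proposition \ref{res-limit} and \eqref{eq-sum}, this gives $\Delta(\pi',\ph)=H(\pi'|\ph)\ge0$.

Conversely, let $\pi\in\SMK$ differ from $\ph$, and let $\sigma$ be a cycle in a decomposition of $\pi-\ph$. By Proposition \ref{res-limit}, $\pi-\epsilon\sigma$ is an optimal plan for small $\epsilon>0$, and the right derivative of $\Delta(\pi-\epsilon\sigma,\pi)$ at $\epsilon=0$ is
\[
-\br{\log(\pi/G_{01}),\sigma}=-\br{\log(\pi/\ph),\sigma}.
\]
This lies in $[-\infty,0)$ because $\sigma$ fits $\pi-\ph$. So $\pi$ does not have the stated property. \hfill$\square$

\appendix

\section{The law of the random walk}\label{sec-RW}

A path is determined by the chain $x_0\sim\dots\sim x_n$ that it visits and by its jump times $0<t_1<\dots<t_n<1$. Since the total jump rate is bounded, the usual construction of the walk shows that, on each chain, $R$ is the measure
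\begin{equation}\label{eq-law}
m_{x_0}\,e^{-U}\prod_{i=1}^nJ_{t_i,x_{i-1}}(x_i)\,dt_1\cdots dt_n .
\end{equation}
The same formula holds for $R^k$ with its own rates. Dividing one by the other, we obtain
\begin{equation}\label{eq-density}
R^k=k^{-\ell}e^{U_k}R,\qquad
U_k:=\int_0^1\sum_y\big(1-k^{-d(X_t,y)}\big)J_{t,X_t}(y)\,dt .
\end{equation}
Here $0\le U_k\le U\le\bar J$ and $U-U_k\le\bar J/k$.

By \eqref{eq-law}, every chain has positive measure. Only finitely many chains from $x$ have length at most $d(x,y)+1$, since the graph is locally finite and each edge has length at least $1$. So the infimum in Hypothesis ($d$) is attained. It follows that $R^k_{01}$ and $G_{01}$ are positive everywhere. Both are at most $e^{\bar J}R_{01}$, and $R_{01}(x,y)\le m_x<\infty$.

\section{Entropy relative to an unbounded measure}\label{sec-ent}

If $p$ and $r$ are probability measures, then $H(p|r)$ is defined and nonnegative, and it vanishes only for $p=r$. Moreover $\int\log^-(dp/dr)\,dp\le1$.

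The measure $r(x,y):=\mu_0(x)R_{01}(x,y)/m_x$ is a probability, and $\log(\pi/R_{01})=\log(\mu_0/m)+\log(\pi/r)$ for $\pi\in\Pi$, wherever $\pi>0$. So $H(\pi|R_{01})$ is defined as soon as $H(\mu_0|m)$ is.

Let $Q$ be $R^k$ or $G$. Since $Q_{01}\le e^{\bar J}R_{01}$, the entropy $H(\pi|Q_{01})$ is defined whenever $H(\pi|R_{01})$ is. If $P\ll Q$, then on $\{X_0=x,X_1=y\}$ we have
\[
\frac{dP}{dQ}=\frac{P_{01}(x,y)}{Q_{01}(x,y)}\,\frac{dP^{xy}}{dQ^{xy}} .
\]
Taking logarithms and integrating shows that, for $P_{01}\in\Pi$, the entropy $H(P|Q)$ is defined and
\begin{equation}\label{eq-chain}
H(P|Q)=H(P_{01}|Q_{01})+\sum_{x,y}P_{01}(x,y)\,H(P^{xy}|Q^{xy}).
\end{equation}
If $P\not\ll Q$, both sides are infinite. The last sum is nonnegative, and it vanishes exactly when $P=\sum_{x,y}P_{01}(x,y)\,Q^{xy}$.

\end{document}
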